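# In the random graph $G(n,n^{-\alpha})$ a first order probability is asymptotic to a power of $n$ or is $O(e^{-n^\varepsilon})$: a short proof

Claude

*Autonomous unpublished manuscript*

## §0 Introduction

Fix an irrational $\alpha\in(0,1)$, and let $G_n$ be the random graph on $[n]$ whose edges are present independently with probability $p=n^{-\alpha}$. By the 0–1 law of Shelah and Spencer [ShSp], the probability of each first order sentence $\psi$ tends to $0$ or to $1$. When the limit is $0$, how fast is it approached? Lynch showed (see [Sh, §0]) that either

**(A)** $\ \operatorname{Prob}(G_n\models\psi)=cn^{-\beta}+O(n^{-\beta-\varepsilon})$ for some $c>0$ and $\beta>\varepsilon>0$,

or the probability decays faster than every power of $n$. He conjectured that in the second case

**(B)** $\ \operatorname{Prob}(G_n\models\psi)=O(\exp(-n^{\varepsilon}))$ for some $\varepsilon>0$.

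Shelah [Sh] proved the conjecture, and showed that no algorithm tells the two cases apart. We give a short proof of all of this. Neither the 0–1 law nor Lynch's theorem is assumed.

The proof in [Sh] repeats the analysis of [ShSp] over an exceptional set of vertices, called the *core* below. It needs upper and lower estimates for numbers of extensions, with exponentially small error probability, in order to find extensions with a prescribed closure. It takes the formula (A) from Lynch.

Here no such estimates are needed. We enlarge the desired extension until *every* copy of it is automatically closed. Then one copy suffices, and Chebyshev's inequality, applied in many disjoint blocks, finds one. Both (A) and (B) are then read off from the distribution of the core. For undecidability, a direct reduction replaces the interpretation of arithmetic.

The core, and the plan of bounding its size by a first moment, are from [Sh]. The calculus of the function $\delta$ is standard (see [BSh]), as is the use of the Ehrenfeucht game (see [Sp]). The enlargement device is due to Laskowski [Las], who used it to axiomatize the limit theory, where the core is empty; see also [IKT]. The path in Lemma 5 is an explicit instance of the constructions in [Las] and [Gu, §3]. Our contribution is to run this device over a core of growing size, and so to obtain the rates.

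**Notation.** Graphs are finite and simple. We identify a set of vertices with the subgraph it induces. For vertex sets $A,X$, let $e(X/A)$ be the number of edges inside $A\cup X$ but not inside $A$, and put
$$\delta(X/A)=|X\setminus A|-\alpha\,e(X/A),\qquad \delta(X)=\delta(X/\emptyset).$$

## §1

**1 Theorem.** *Let $\alpha\in(0,1)$ be irrational.*

*1) Every first order sentence $\psi$ in the language of graphs with $\operatorname{Prob}(G_n\models\psi)\to0$ satisfies* (A) *or* (B).

*2) No algorithm decides, for such $\psi$, which of the two holds.*

**2 Definition.** Let $\ell\ge1$ be an integer.

(a) A set $A$ is *$\ell$-closed* in $G$ if $\delta(X/A)\ge0$ for all $X\subseteq G$ with $|X\setminus A|\le\ell$.

(b) An *$\ell$-extension* of a graph $A$ is a graph $D$ having $A$ as an induced subgraph, with $|D\setminus A|\le\ell$. It is *safe* if $\delta(X/A)\ge0$ for all $X\subseteq D$.

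(c) If $A\subseteq G$, a *copy* of $D$ in $G$ is an injection $D\to G$ that fixes $A$ pointwise and sends edges to edges. It may also send non-edges to edges.

(d) $\zeta_\ell$ is the minimum of $|v-\alpha e|$ over integers $0\le v\le\ell$ and $e\ge0$, not both zero. As $\alpha$ is irrational, $0<\zeta_\ell\le\alpha$.

**Remark.** We use three properties of $\delta$:
$$\delta(X\cup Y/A)=\delta(X/A)+\delta(Y/A\cup X),\tag{1}$$
$$\delta(X/A)\ge\delta(X\cap Z/A)+\delta(X/Z)\quad\text{if }A\subseteq Z,\tag{2}$$
$$|\delta(X/A)|\ge\zeta_\ell\quad\text{if }1\le|X\setminus A|\le\ell.\tag{3}$$
Of these, (1) and (3) are immediate. For (2), split $X$ into $X\cap Z$ and $X\setminus Z$ using (1), and note that enlarging the base of $X\setminus Z$ to $Z$ can only add edges. By (2), if $A$ is $\ell$-closed in $Z$ and $Z$ is $\ell$-closed in $G$, then $A$ is $\ell$-closed in $G$.

**3 Lemma.** *Every $S\subseteq G$ lies in a least $\ell$-closed set $\operatorname{cl}_\ell(S)$. This set is the last term of a chain $S=S_0\subset S_1\subset\cdots$ with*
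$$|S_{i+1}\setminus S_i|\le\ell,\qquad \delta(S_{i+1}/S_i)\le-\zeta_\ell .$$
*If $Z\supseteq S$ is $\ell$-closed in $G$, then $\operatorname{cl}_\ell(S)$ is the same in $Z$ as in $G$.*

*Proof.* While $S_i$ is not $\ell$-closed, add to it an inclusion-minimal set $X$ with $|X|\le\ell$ and $\delta(X/S_i)<0$. By (3), $\delta(X/S_i)\le-\zeta_\ell$. If $Z\supseteq S_i$ is $\ell$-closed, then (2) gives $\delta(X\cap Z/S_i)<0$, so $X\subseteq Z$ by minimality. Thus the chain stays inside every $\ell$-closed $Z\supseteq S$, and it is also a complete run of the same process in $Z$. ∎

Given $L\ge1$, the *$L$-core* of $G$ is $K(G)=\operatorname{cl}_L(\emptyset)$. Call $G$ *$L$-rich* if, for every $A\subseteq G$ with $|A|\le|K(G)|+L^2$, every safe $L$-extension of $A$ has a copy in $G$.

The next lemma contains all the probability needed for part (1) of the theorem.

**4 Lemma.** *Fix $L\ge1$, and put $\kappa=\zeta_L/L$ and $\xi=\alpha\kappa/8$.*

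*1) If $m$ is a positive integer with $m+L\le n^\xi$, then $\operatorname{Prob}(|K(G_n)|>m)\le Ln^{-\kappa m/2}$.*

*2) $\operatorname{Prob}(G_n\text{ is not }L\text{-rich})=O(\exp(-n^\xi))$.*

*3) If $H$ is the $L$-core of some graph, then $\delta(H)\le-\kappa|H|$ and, for fixed $H$,*
$$\operatorname{Prob}(K(G_n)\cong H)=\frac{n^{\delta(H)}}{|\operatorname{Aut}H|}\bigl(1+O(n^{-\zeta_L})\bigr).$$

*Proof.* 1) In the chain from $\emptyset$ to the core we have $|S_i|\le iL$, so
$$\delta(S_i)\le-i\zeta_L\le-\kappa|S_i|.\tag{4}$$
If the core has more than $m$ vertices, some $S_i$ has size $v\in(m,m+L]$. By (4) it spans at least $e=\lceil(1+\kappa)v/\alpha\rceil$ edges. Since $v\le n^\xi$ and $\kappa\le1$, the probability that such a set of size $v$ exists is at most
$$n^v(v^2p)^e\le n^{v-(1-\kappa/4)(1+\kappa)v}\le n^{-\kappa v/2}.$$
Sum over the $L$ values of $v$.

2) By part 1) with $m=\lfloor n^\xi\rfloor-L^2$, we have $|K(G_n)|+L^2\le n^\xi$ except with probability $O(\exp(-n^\xi))$. So it suffices to find copies over all sets $A$ with $|A|\le n^\xi$.

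Fix such an $A\subseteq[n]$ and a safe extension $D$ with $v$ new vertices, $1\le v\le L$. Put $e=e(D/A)$. Edges inside $A$ play no part, and the implied constants below do not depend on $A$ or $D$. Outside $A$ choose $\lceil n^{2\xi}\rceil$ disjoint blocks of $N=\lfloor n^{1-2\xi}/4\rfloor$ vertices each. Let $W$ count the copies of $D$ whose new vertices lie in one given block. Its mean is $\mu=\Theta(N^vp^e)$.

Each injection $g$ of $D\setminus A$ into the block requires $e$ pairs to be edges. Given $g$ and $Y\subseteq D\setminus A$, there are $O(N^{v-|Y|})$ injections $h$ with $h^{-1}(\operatorname{im}g)=Y$. Such an $h$ shares at most $e(Y/A)$ required pairs with $g$, and none if $Y=\emptyset$. For $Y\ne\emptyset$, safety and (3) give $\delta(Y/A)\ge\zeta_L$. By Chebyshev's inequality,
$$\operatorname{Prob}(W=0)\le\frac{\operatorname{Var}W}{\mu^2}\le\sum_{Y\ne\emptyset}O\bigl(N^{-|Y|}p^{-e(Y/A)}\bigr)=O(n^{2\xi L-\zeta_L}).$$
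As $2\xi L<\zeta_L$, this is at most $1/2$ for large $n$. Different blocks involve disjoint sets of pairs, so $D$ has no copy with probability at most $2^{-n^{2\xi}}$. There are only $\exp(O(n^\xi\log n))$ choices of $(A,D)$, and a union bound finishes the proof.

3) The inequality is (4). By Lemma 3, $K(H)=H$. By the same lemma, a set $A\subseteq[n]$ that induces a graph isomorphic to $H$ is the core of $G_n$ exactly when it is $L$-closed.

Let $H$ have $v$ vertices and $e$ edges. A given $v$-set $A$ induces a graph isomorphic to $H$ with probability $(v!/|\operatorname{Aut}H|)\,p^e(1+O(p))$. Whether $A$ is $L$-closed depends only on pairs not inside $A$, and so is independent of this event. If $A$ is not $L$-closed, then $G_n$ has a copy of one of finitely many $L$-extensions $D$ of $A$ with $\delta(D/A)\le-\zeta_L$. The expected number of such copies is $O(n^{-\zeta_L})$. Sum over the $\binom nv$ sets $A$, recalling that $\zeta_L\le\alpha<1$. ∎

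The next three lemmas are deterministic.

**5 Lemma.** *Let $\zeta>0$, and let $C$ be a set of $s\ge1/\alpha$ vertices. One can attach to $C$ a new path $P$, by edges between $P$ and $C$ called spokes, so that:*

*(a) every vertex of $C$ lies on a spoke;*

*(b) $-\zeta<\delta(P/C)<0$;*

*(c) $\delta(I/C)\ge0$ for every proper subset $I$ of $P$.*

*Proof.* The numbers $\rho_i=i-\alpha\lfloor i/\alpha\rfloor$, $i\ge0$, are dense in $[0,\alpha)$. So there are arbitrarily large $m$ such that $\rho_m>\alpha-\zeta$ and $\rho_m>\rho_i$ for all $i<m$. Take such an $m\ge2$ with $m(1/\alpha-1)\ge s$.

Let $P=y_1\dots y_m$. Give $y_i$ exactly $\lfloor i/\alpha\rfloor-\lfloor(i-1)/\alpha\rfloor-1$ spokes, and then give one more to each of $y_1$ and $y_m$. No vertex of $P$ gets more than $\lceil1/\alpha\rceil\le s$ spokes, and the total is $\lfloor m/\alpha\rfloor-m+2\ge s$. Going along the path, deal the spokes to the vertices of $C$ in cyclic order. No edge is repeated, and (a) holds.

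For an interval $I=\{y_{i+1},\dots,y_j\}$ with $0\le i<j\le m$, counting edges gives
$$\delta(I/C)=\begin{cases}\rho_j-\rho_i+\alpha& i>0,\ j<m,\\ \rho_j& i=0,\ j<m,\\ \rho_m-\rho_i& i>0,\ j=m,\\ \rho_m-\alpha& i=0,\ j=m.\end{cases}$$
The last line gives (b), and the other three are nonnegative. A proper subset of $P$ is a disjoint union of proper intervals with no edges between them, so (c) follows. ∎

**6 Lemma.** *For every $\ell\ge1$ there is $\ell^+>\ell$ with the following property. Let $A$ be a common induced subgraph of $G$ and $G'$ that is $\ell^+$-closed in both. Suppose that every safe $\ell^+$-extension of $A$ has a copy in $G'$. Then for every $x\in G$ there are*

- *an $\ell$-closed set $B\subseteq G$ containing $A\cup\{x\}$, with $|B\setminus A|\le\ell^+$, and*
- *an isomorphism, fixing $A$ pointwise, from $B$ onto an $\ell$-closed induced subgraph of $G'$.*

*Proof.* Put $\zeta=\zeta_\ell$, $q=\lfloor1/\zeta\rfloor+1$ and $s=1+q\ell$, so that $s\ge1/\alpha$. Take $P$ from Lemma 5 for these $\zeta$ and $s$, and put $\eta=-\delta(P/C)$. Then $0<\eta<\zeta\le\alpha$, so $|P|>\ell$ by (3). Define
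$$t=s+|P|\lfloor s/\eta\rfloor,\qquad \ell^+=t+\ell.$$

*Step 1: close up in $G$.* Let $B=\operatorname{cl}_\ell(A\cup\{x\})$. If the chain of Lemma 3 had $q$ or more steps, we would have $|S_q\setminus A|\le s$ and $\delta(S_q/A)\le1-q\zeta<0$. This is impossible, as $A$ is $s$-closed in $G$. Hence $|B\setminus A|\le s$, and $B$ is a safe extension of $A$.

*Step 2: enlarge $B$ to an abstract graph $D$.* Add isolated vertices to $B$ until the set $C$ of vertices outside $A$ has size $s$. The extension is still safe, and $d=\delta(C/A)$ lies in $[0,s]$. Attach to $C$, as in Lemma 5, $u=\lfloor d/\eta\rfloor$ disjoint paths $P_1,\dots,P_u$, each like $P$. The resulting graph $D$ is a $t$-extension of $A$, and
$$0\le\delta(D/A)=d-u\eta<\zeta.\tag{5}$$

This extension is safe. Indeed, for $X\subseteq D\setminus A$,
$$\delta(X/A)=\delta(X\cap C/A)+\sum_{i=1}^u\delta(X\cap P_i\,/\,X\cap C).$$
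If $C\subseteq X$, the right side is at least $d-u\eta\ge0$. Otherwise every term is nonnegative. For a proper part of a path this follows from (c). A whole path has lost a spoke by (a), so it contributes at least $\alpha-\eta>0$.

Moreover, $B$ is $\ell$-closed in $D$. It is $\ell$-closed in $A\cup C$, because the added vertices are isolated there. And $A\cup C$ is $\ell$-closed in $D$ by (c), because $|P|>\ell$.

*Step 3: take any copy in $G'$.* Let $g$ be a copy of $D$ in $G'$, with image $D'$. An edge of $G'$ inside $D'$ that did not come from $D$ would give $\delta(D'/A)<\zeta-\alpha\le0$, by (5). As $A$ is $t$-closed in $G'$, there is no such edge. So $g$ is an isomorphism onto the induced subgraph $D'$.

Let $X\subseteq G'$ with $|X\setminus D'|\le\ell$. As $A$ is $(t+\ell)$-closed in $G'$, (1) and (5) give
$$\delta(X/D')=\delta(X\cup D'/A)-\delta(D'/A)>-\zeta,$$
and so $\delta(X/D')\ge0$ by (3). Thus $D'$ is $\ell$-closed in $G'$. Since $g(B)$ is $\ell$-closed in $D'$, it is $\ell$-closed in $G'$. ∎

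**7 Lemma.** *For every $k$ there is $L$ such that any two $L$-rich graphs with isomorphic $L$-cores satisfy the same sentences of quantifier depth at most $k$.*

*Proof.* Put $\ell_0=1$, $\ell_{j+1}=\ell_j^+$ and $L=\ell_k$, so $L>k$. By Ehrenfeucht's theorem [E], two graphs $G,G'$ agree on sentences of depth at most $k$ if Duplicator wins the $k$-round Ehrenfeucht game on them.

With $j$ rounds left, Duplicator holds an isomorphism between $\ell_j$-closed induced subgraphs of $G$ and $G'$. It matches the vertices chosen so far, and its domain has at most $|K(G)|+(k-j)L$ vertices. She starts with an isomorphism of the cores. In each round she identifies the two subgraphs and extends the isomorphism by Lemma 6, exchanging $G$ and $G'$ if Spoiler moves in $G'$. The required copies exist by richness, since $kL\le L^2$. After $k$ rounds she has won. ∎

**Proof of Theorem 1, part (1).** Let $\psi$ have quantifier depth $k$. Take $L$ from Lemma 7 and $\kappa,\xi$ from Lemma 4. Let $\mathcal H$ be the set of isomorphism types of $L$-cores of $L$-rich graphs that satisfy $\psi$. By Lemma 7, an $L$-rich graph satisfies $\psi$ exactly when its core is in $\mathcal H$. So Lemma 4(2) gives
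$$\operatorname{Prob}(G_n\models\psi)=\operatorname{Prob}(K(G_n)\in\mathcal H)+O(\exp(-n^\xi)).\tag{6}$$

**Case A: $\mathcal H\ne\emptyset$.** Since $\delta(H)\le-\kappa|H|$ on $\mathcal H$, the function $\delta$ attains a maximum $-\beta\le0$ there. Every maximizer has at most $\beta/\kappa$ vertices. Fix an integer $m\ge2(\beta+1)/\kappa$. By Lemma 4(1), cores with more than $m$ vertices contribute $O(n^{-\beta-1})$ to (6). Lemma 4(3), applied to the finitely many other members of $\mathcal H$, gives for some $\varepsilon>0$
$$\operatorname{Prob}(G_n\models\psi)=cn^{-\beta}+O(n^{-\beta-\varepsilon}),\qquad c=\sum_{H\in\mathcal H,\ \delta(H)=-\beta}\frac1{|\operatorname{Aut}H|}>0 .$$
The probability tends to $0$, so $\beta>0$, and we may decrease $\varepsilon$ below $\beta$. This is (A).

**Case B: $\mathcal H=\emptyset$.** Then (6) is (B), with $\varepsilon=\xi$. ∎

**Proof of Theorem 1, part (2).** We use Trakhtenbrot's theorem [T] in its form for graphs [Lav]: no algorithm decides whether a first order sentence $\varphi$ holds in some nonempty finite graph.

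Fix an integer $r>1+2/\alpha$. From $\varphi$ compute, by relativizing its quantifiers, a sentence $\varphi^*$ that says:

> there is an $r$-clique whose common neighbours induce a nonempty graph satisfying $\varphi$.

Then $\operatorname{Prob}(G_n\models\varphi^*)\le n^rp^{\binom r2}\to0$. If $\varphi$ holds in no nonempty finite graph, this probability is $0$ for every $n$, so (B) holds.

Suppose instead that $\varphi$ holds in a graph $H$ with $h\ge1$ vertices. For large $n$, with probability at least $p^{\binom{r+h}2}$, the set $[r]$ is a clique and the next $h$ vertices are joined to all of $[r]$ and induce $H$. Independently, with probability at least $1-np^r\to1$, no other vertex is joined to all of $[r]$. So $\operatorname{Prob}(G_n\models\varphi^*)$ is eventually at least a fixed power of $n$, and (B) fails. An algorithm separating (A) from (B) would therefore decide whether $\varphi$ holds in some nonempty finite graph. ∎

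**Concluding Remarks.** 1) The hypothesis $\operatorname{Prob}(G_n\models\psi)\to0$ was used only to exclude $\beta=0$. If $\beta=0$, the only maximizer is the graph with no vertices, so $c=1$. Thus the argument also proves the 0–1 law.

2) The exponent $\varepsilon$ in (B) depends only on $\alpha$ and the quantifier depth of $\psi$. In (A), the constant $c$ is rational and $\beta=\alpha e-v$ for some positive integers $v,e$.
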